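# Analytic Constraints on $\mathbb Z_{2n}$ Multi-Component Dark Matter Models: No PeV Scale in the $\mathbb Z_6(23)$ Scenario

Claude

*Autonomous unpublished manuscript*

## Abstract

Scans at two benchmark choices of the quartic couplings have suggested that the $\mathbb Z_6(23)$ model of two-component scalar dark matter is a viable effective theory, with new physics required at or below $10^6$ GeV. We replace this conclusion with two analytic results. First, take the mass ordering used in those scans, both masses above 100 GeV, and portal and conversion couplings of magnitude at most one. For every mass splitting, the relic abundance and the LUX-ZEPLIN (LZ) limit then force the cubic coupling above seven times the lighter mass. Such a coupling violates partial-wave unitarity. It also makes the electroweak vacuum decay, unless there is a Landau pole less than a decade above the input scale. This branch is therefore excluded whatever the cutoff. Second, we construct solutions with one scalar at the Higgs resonance that remain perturbative up to the Planck scale and add no instability to that of the Standard Model. The $10^6$ GeV scale is thus insufficient for the first branch and unnecessary for the second. We also show that the main cluster of solutions reported for the $\mathbb Z_4$ model has a short-lived vacuum.

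## 1 Introduction

Cosmological data fix the abundance of cold dark matter (DM) at $\Omega_{\rm DM}h^2\simeq0.12$ [1], and the Standard Model (SM) has no particle that can supply it. The simplest thermal candidate is a scalar singlet coupled to the Higgs doublet. After the LZ results [2], it survives only at the Higgs resonance or above about 20 TeV [3].

A larger stabilizing symmetry offers a way out. Yaguna and Zapata [4] introduced $\mathbb Z_{2n}$ models with one complex and one real singlet, in which cubic couplings drive semi-annihilation [5]. Carvalho-Corrêa, Pereira, Sánchez-Vega and Viglioni [6] confronted these models with LZ and with one-loop Renormalization Group Equations (RGEs). They found the $\mathbb Z_4$ model broadly viable. Their principal conclusion was that the $\mathbb Z_6(23)$ model is consistent as an effective theory with a cutoff $\Lambda\lesssim10^6$ GeV.

The theoretical tests of Ref. [6] involve only large field values and infinite scattering energy, so they do not constrain the cubic couplings. In the one-component $\mathbb Z_3$ model, the cubic coupling is known to be limited by the vacuum lifetime [7,8] and by unitarity at finite energy [9,10]. The closest earlier result is that of Hektor, Hryczuk and Kannike [10], who found numerically that XENON1T data require a singlet quartic above about $0.2\pi$ in the semi-annihilation region. That analysis does not carry over to two components. The lighter species can convert into a slightly heavier partner, which may annihilate efficiently and then become too rare to be detected.

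This paper controls that possibility with inequalities for the coupled Boltzmann equations that hold uniformly in the mass splitting. They show that the heavy branch of Ref. [6] has no consistent point at any cutoff. We then construct a light branch that needs no PeV cutoff. Its mechanism, assisted freeze-out, is due to Ref. [11] and was studied for two real singlets near the Higgs resonance in Ref. [12]. Our contribution there is an explicit $\mathbb Z_6(23)$ family with its RG evolution bounded up to the Planck scale. No scan is used, and all derived numbers come from closed formulas.

Section 2 defines the models. Sections 3 and 4 bound the cubic couplings through the vacuum lifetime and unitarity. Section 5 sets out the DM constraints, Section 6 derives the results, and Section 7 concludes. The RG estimates and cross sections are in Appendices A and B.

## 2 The $\mathbb Z_4$ and $\mathbb Z_6(23)$ Models

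Both models contain a complex singlet $S_A$ and a real singlet $S_B$. In the conventions of Ref. [6],

$$
\begin{aligned}
V={}&V_{\rm SM}-\mu_A^2|S_A|^2+\lambda_A|S_A|^4-\tfrac12\mu_B^2S_B^2+\lambda_BS_B^4\\
&+\lambda_{HA}|H|^2|S_A|^2+\tfrac12\lambda_{HB}|H|^2S_B^2+\lambda_{AB}|S_A|^2S_B^2+V_n ,
\end{aligned}\tag{2.1}
$$

with

$$
V_n=\tfrac12(\mu_{S1}S_A^2S_B+\lambda_{S4}S_A^4)+{\rm h.c.}\quad(\mathbb Z_4),\qquad
V_n=\tfrac13\mu_{S2}S_A^3+{\rm h.c.}\quad(\mathbb Z_6(23)).
$$

The physical masses are $M_A^2=\frac12\lambda_{HA}v^2-\mu_A^2$ and $M_B^2=\frac12\lambda_{HB}v^2-\mu_B^2$. We take real couplings, $v=246.22$ GeV and $M_h=125.25$ GeV, and write $\mu\equiv|\mu_{S2}|$.

## 3 Vacuum Stability at Finite Field Values

A potential that is bounded from below can still have a minimum deeper than the electroweak one. The tunnelling action $S_E$ obeys the variational principle [13]

$$
S_E=\inf_{W<0}\frac{K^2}{4|W|},\qquad K=\int d^4x\,\tfrac12(\partial\phi)^2,\qquad W=\int d^4x\,(V-V_{\rm EW}).\tag{3.1}
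$$

Any trial configuration with $W<0$ therefore gives an upper bound on $S_E$.

Hold $H$ at its vacuum value and move along a canonically normalized singlet direction on which

$$V-V_{\rm EW}=\tfrac12M^2\phi^2-g\phi^3+\tfrac14\lambda\phi^4 .$$

For $\phi=\phi_0e^{-r^2/2R_0^2}$ the radius $R_0$ cancels in Eq. (3.1), so we set it to one. Then

$$
K=\pi^2\phi_0^2,\qquad W=4\pi^2\left(\frac{M^2\phi_0^2}{8}-\frac{g\phi_0^3}{9}+\frac{\lambda\phi_0^4}{64}\right).
$$

The choice $\phi_0=9M^2/4g$ gives

$$
S_E\le\pi^2\left(\frac{32g^2}{81M^2}-\frac\lambda4\right)^{-1}\tag{3.2}
$$

whenever the bracket is positive.

In the $\mathbb Z_6(23)$ model take $S_A=\pm\phi/\sqrt2$ and $S_B=0$. Then $M=M_A$, $g=\mu/3\sqrt2$ and $\lambda=\lambda_A$, so

$$
S_E\le\frac{450}{\mu^2/M_A^2-11.4\,\lambda_A}.\tag{3.3}
$$

For $M_A\ge100$ GeV, a vacuum as old as the Universe needs $S_E\gtrsim4\ln(M_A/H_0)>400$. We ask only for $S_E\ge375$, which leaves ample room for the prefactor. A necessary condition is then

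$$
\mu^2\le(11.4\,\lambda_A+1.2)\,M_A^2 .\tag{3.4}
$$

The quartic is in turn limited by its running. Appendix A gives $16\pi^2d\lambda_A/d\ln Q\ge20\lambda_A^2$. If the couplings are specified at the scale $Q_0$, a one-loop Landau pole occurs no later than

$$
\Lambda=Q_0\exp\frac{4\pi^2}{5\lambda_A}.\tag{3.5}
$$

Ref. [6] uses $Q_0=M_t$. A cutoff of $10^6$ GeV then requires $\lambda_A<0.92$, and hence $\mu<3.5M_A$.

## 4 Perturbative Unitarity at Finite Energy

We impose $|{\rm Re}\,a_0|\le\frac12$ on the eigenvalues of the $J=0$ scattering matrix. At infinite energy the singlet channel of Ref. [6] has the diagonal entry $8\lambda_A/32\pi$ in magnitude, so $\lambda_A\le2\pi$.

Following Refs. [9,10], we also apply the criterion at finite energy. The tree amplitude for $S_AS_A^\dagger\to S_AS_A^\dagger$ is

$$
\mathcal M=-4\lambda_A+\frac{4\mu^2}{M_A^2-u}+\lambda_{HA}^2v^2\left(\frac1{M_h^2-t}-\frac1{s-M_h^2}\right).
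$$

Set $s=5M_A^2$, with $M_A\ge100$ GeV and $|\lambda_{HA}|\le1$. Dropping the positive $t$-channel term,

$$
a_0=\frac{\langle\mathcal M\rangle_\theta}{16\sqrt5\,\pi}\ge\frac1{4\sqrt5\,\pi}\left(\frac{\mu^2}{M_A^2}\ln2-\lambda_A-0.45\right),
$$

where $\langle\cdot\rangle_\theta$ is the angular average. A diagonal entry cannot exceed the largest eigenvalue. Using $\lambda_A\le2\pi$, we obtain a bound that involves no cutoff:

$$
\mu<5.5\,M_A .\tag{4.1}
$$

## 5 Dark Matter Phenomenology in the $\mathbb Z_6(23)$ Model

### 5.1 Relic Density

We use the standard approximations of Refs. [4,6,14]: tree-level $2\to2$ reactions, kinetic equilibrium, Maxwell–Boltzmann statistics and radiation domination. The yields start in chemical equilibrium at $T=\min(M_A,M_B)$.

Let $Y_A$ count both $S_A$ and $S_A^\dagger$. A bar denotes equilibrium, $\rho=\bar Y_B/\bar Y_A$, and a dot means $-d/dT$. Then

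$$
\begin{aligned}
\dot Y_A&=-\kappa\left[a_A(Y_A^2-\bar Y_A^2)+a_SY_A(Y_A-\bar Y_A)-c\,(Y_B^2-\rho^2Y_A^2)\right],\\
\dot Y_B&=-\kappa\left[a_B(Y_B^2-\bar Y_B^2)+c\,(Y_B^2-\rho^2Y_A^2)\right],
\end{aligned}\tag{5.1}
$$

where $\kappa=\sqrt{\pi/45}\,M_{\rm Pl}\,g_*^{1/2}$ and

$$
a_A=\tfrac12\langle\sigma v\rangle_{AA^\dagger\to{\rm SM}},\quad
a_S=\tfrac14\langle\sigma v\rangle_{AA\to A^\dagger h},\quad
a_B=\langle\sigma v\rangle_{BB\to{\rm SM}},\quad
c=\langle\sigma v\rangle_{BB\to AA^\dagger}.
$$

Each right-hand side is nondecreasing in the other yield and vanishes at equilibrium. Since the $\bar Y_i$ decrease, the comparison principle for cooperative systems [15] gives $Y_i\ge\bar Y_i$ at all times.

The present fractions are $\xi_i\equiv\Omega_ih^2/0.12=M_iY_i/m_0$, with $m_0=4.37\times10^{-10}$ GeV. For the exclusion we require only

$$
0.9\le\xi_A+\xi_B\le1.1 .\tag{5.2}
$$

From the SM equation of state [16] we use $g_*^{1/2}\le10.5$ and $h_{\rm eff}\le110$. In Section 6.3 we also use $g_*^{1/2}\ge8$ above 0.5 GeV and $h_{\rm eff}\ge70$ above 2 GeV.

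For a reference mass $M$, set $x=M/T$ and $y_i=MY_i/m_0$. The equations keep their form, with $\kappa$ replaced by $G/x^2$, where

$$
G=1.41\times10^9g_*^{1/2}\ {\rm GeV}^2,\qquad G/20\le R\equiv7.41\times10^8\ {\rm GeV}^2 .
$$

We define the normalized rates

$$
\alpha_A=R\,\sup_T(a_A+a_S),\qquad\alpha_B=R\,\sup_Ta_B .
$$

For $M=M_i\ge100$ GeV, the equilibrium yield $\bar Y_i=45g_ix^2K_2(x)/(4\pi^4h_{\rm eff})$ gives $1/\bar y_A<0.01$ and $1/\bar y_B<0.02$ at $x=20$. In particular, dropping the gain terms for $S_B$ and integrating $1/y_B$ yields

$$
\frac1{\xi_B}\le0.02+\alpha_B+20R\int_{20}^\infty c\,\frac{dx}{x^2},\qquad x=M_B/T.\tag{5.3}
$$

### 5.2 Direct Detection

The nucleon cross section is

$$
\sigma_i=\frac{\lambda_{Hi}^2f_p^2m_p^4}{4\pi M_h^4(M_i+m_p)^2},\qquad f_p=0.3 .
$$

As in Ref. [6], we impose

$$
p_A+p_B\le1,\qquad p_i\equiv\xi_i\sigma_i/\sigma_{\rm lim}(M_i).\tag{5.4}
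$$

We use two properties of the LZ curve [2]. Its minimum is $2.2\times10^{-48}\,{\rm cm}^2$, and between 100 GeV and 5 TeV it lies below $4\times10^{-47}\,{\rm cm}^2\,(M/{\rm TeV})$. In that mass range, therefore,

$$
\xi_i\lambda_{Hi}^2\le p_i\,\ell M_i^3,\qquad\ell=4.7\times10^{-12}\ {\rm GeV}^{-3}.\tag{5.5}
$$

For comparison, Ref. [3] quotes the stronger limit $\ell\simeq3.7\times10^{-12}\ {\rm GeV}^{-3}$ above 1 TeV.

For masses above 100 GeV and $|\lambda_{Hi}|\le1$, Appendix B shows that

$$
2a_A\le\frac{\lambda_{HA}^2k(M_A)}{16\pi M_A^2},\qquad
a_B\le\frac{\lambda_{HB}^2k(M_B)}{16\pi M_B^2},\qquad
a_S\le\frac{0.74\,\eta\,\mu^2\lambda_{HA}^2v^2}{32\pi M_A^5M_h}.\tag{5.6}
$$

The function $k$ is given in Eq. (B.1). One may take $\eta=1$ in general, $\eta=0.342$ for $M_A\ge500$ GeV, and $\eta=0.034$ for $M_A\ge5$ TeV.

Combining Eqs. (5.5) and (5.6),

$$
\xi_A\alpha_A\le p_A\left[\tfrac12\theta(M_A)+0.0125\,\eta\,\frac{\mu^2}{M_A^2}\right],\qquad
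\xi_B\alpha_B\le p_B\,\theta(M_B),\tag{5.7}
$$

with $\theta(M)=6.93\times10^{-5}\,k(M)\,M/{\rm GeV}$. Table 1 collects the bounds that we need.

| Mass range | $\theta\le$ | $k/M\le$ (GeV$^{-1}$) |
|---|---|---|
| 100–500 GeV | 0.075 | 0.077 |
| 0.5–2 TeV | 0.200 | 0.0043 |
| 2–5 TeV | 0.463 | 0.00072 |

*Table 1: Bounds on the portal annihilation functions. Above 5 TeV one has $k\le1.335$, and hence $\alpha_B\le0.79$.*

## 6 Analytic Constraints on $\mathbb Z_{2n}$ Dark Matter

### 6.1 $\mathbb Z_4$ Model

Apply Eq. (3.2) along $S_A=\phi/\sqrt3$, $S_B=\pm\phi/\sqrt3$. In this direction

$$
M^2=\frac{2M_A^2+M_B^2}{3},\qquad g=\frac{|\mu_{S1}|}{3\sqrt3},\qquad\lambda=\frac{4\lambda_\Sigma}9,
$$

where $\lambda_\Sigma=\lambda_A+\lambda_{S4}+\lambda_B+\lambda_{AB}$. Hence

$$
S_E\le\frac{675}{\mu_{S1}^2/M^2-7.6\,\lambda_\Sigma}.\tag{6.1}
$$

Both benchmarks of Ref. [6] have $\lambda_\Sigma\le0.31$, and stability of $S_B$ gives $M^2<2M_A^2$. A long-lived vacuum thus needs $|\mu_{S1}|<2.9M_A$.

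The solutions of Ref. [6] concentrate at $\mu_{S1}\simeq5$–10 TeV and $M_A\simeq500$–750 GeV. Throughout that region Eq. (6.1) gives $S_E<35$, so it is excluded. This argument does not exclude $\mathbb Z_4$ solutions with a smaller cubic coupling.

### 6.2 $\mathbb Z_6(23)$ Model above 100 GeV

**Result 1.** *Let $M_A,M_B\ge100$ GeV and $|\lambda_{HA}|,|\lambda_{HB}|,|\lambda_{AB}|\le1$, with $\lambda_A$ and $\lambda_B$ arbitrary. Suppose that the relic condition (5.2) and the LZ condition (5.4) hold.*

*(a) If $M_A\le M_B$, then $\mu>7M_A$.*

*(b) The ordering $M_A\ge1.2M_B$ is impossible for every $\mu$.*

The coupling ranges contain those scanned in Refs. [4,6]. There is no upper limit on the masses.

To prove (a), assume $\mu\le7M_A$. Take $M_A$ as the reference mass, and put $q=M_B/M_A=1+\delta$ and $z=20\delta$. The ratio $\rho=\frac12q^2K_2(qx)/K_2(x)$ is nonincreasing in $x$. For $x\ge20$ it satisfies

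$$
\frac{q^{3/2}e^{-x\delta}}{2.2}\le\rho\le\frac{q^{3/2}e^{-x\delta}}2\le\frac12 .\tag{6.2}
$$

This follows because $\sqrt{2x/\pi}\,e^xK_2(x)$ decreases to 1 and is below 1.1 at $x=20$.

**Step 1: the lighter species.** Let $N=y_A+y_B$ and consider

$$
\Psi=\max\left\{\frac1{y_A},\ \frac{1+\rho}N\right\}.
$$

If $y_B\ge\rho y_A$, the maximum is the first entry. Conversion then feeds $S_A$, so $d\Psi/dx\le20\alpha_A/x^2$.

If $y_B<\rho y_A$, the maximum is the second entry. Conversion conserves $N$, and $y_B/N<\rho/(1+\rho)$. Since $\rho$ does not increase,

$$
\frac{d\Psi}{dx}\le\frac{20}{x^2}\left[(1+\rho)\,\alpha_A+\frac{\rho^2}{1+\rho}\,\alpha_B\right].
$$

This last bound thus holds in both cases. At $x=20$ we have $\Psi\le1/\bar y_A<0.01$. Integrating, for all $x\ge20$,

$$
\frac1{y_A}\le U\equiv0.01+\tfrac32\alpha_A+I\alpha_B,\qquad I=20\int_{20}^\infty\frac{\rho^2}{1+\rho}\frac{dx}{x^2}.\tag{6.3}
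$$

Equation (6.2) and the inequality $\int_1^\infty e^{-b(u-1)}u^{-2}du\le1/(1+b)$ give

$$
I\le\frac{\rho(20)^2}{1+\rho(20)}\le\frac16,\qquad I\le\frac{q^3e^{-2z}}{4(1+2z)}.\tag{6.4}
$$

Because $U\ge1/\xi_A\ge1/1.1$, dividing the definition of $U$ by $U$ yields

$$
1\le0.011+\frac{3\alpha_A}{2U}+\frac{I\alpha_B}U .\tag{6.5}
$$

We will show that the right-hand side is smaller than one.

Equation (5.7), Table 1 and $1/U\le\xi_A$ bound the middle term:

$$
\frac{3\alpha_A}{2U}\le\begin{cases}0.975\,p_A,&M_A\le500\ {\rm GeV},\\0.67\,p_A,&500\ {\rm GeV}<M_A\le5\ {\rm TeV}.\end{cases}\tag{6.6}
$$

**Step 2: the heavier species.** Suppose for now that $M_B\le5$ TeV. Choose any $x_1\ge20$ and write $\rho_1=\rho(x_1)$. Initially $1/y_B\le U/\rho_1$.

Whenever $x\le x_1$ and $1/y_B>U/\rho_1$, Eq. (6.3) implies $y_B<\rho y_A$. Conversion then feeds $S_B$, and only annihilation can increase $1/y_B$. For $x>x_1$ we keep both loss terms. Therefore

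$$
\frac q{\xi_B}\le\frac U{\rho_1}+\alpha_B+J,\qquad J=20R\int_{x_1}^\infty c\,\frac{dx}{x^2}.
$$

Inserting this into Eq. (5.7) and solving for $\alpha_B$ gives

$$
\frac{I\alpha_B}U\le p_B\Theta,\qquad
\Theta=\frac\theta{1-\theta}\left(\frac I{\rho_1}+1.1\,\frac{IJ}q\right),\qquad\theta=\theta(M_B).\tag{6.7}
$$

**Step 3: the conversion rate.** The conversion amplitude obeys

$$
|\mathcal M_c|\le2|\lambda_{AB}|+\frac{|\lambda_{HA}\lambda_{HB}|\,v^2}{s-M_h^2}.\tag{6.8}
$$

One component has $\xi_i\ge0.45$, so by Eq. (5.5) its portal coupling satisfies $\lambda_{Hi}^2\le\ell M_B^3/0.45$. Since $s-M_h^2\ge2.43M_B^2$, the second term in Eq. (6.8) is below 0.01. Equation (B.2) then gives

$$
Rc\le\gamma\min\left\{1,\sqrt{2\delta+3/x}\right\},\qquad\gamma=\frac{2.01^2R}{32\pi M_B^2},\qquad\theta\gamma\le2070\ {\rm GeV}\,\frac{k(M_B)}{M_B}.
$$

For $M_B\le2$ TeV choose $x_1=\max(20,2/\delta)$, with $x_1=\infty$ if $\delta=0$. If $x_1=20$, then $I/\rho_1\le1/3$. Otherwise $I/\rho_1\le2.2e^2/6<2.72$. In both cases $J\le\gamma\,(z/2)\sqrt{3.5\delta}$. Using Eq. (6.4) and $q^2\le e^{0.1z}$,

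$$
\frac{IJ}q\le\gamma\,\frac{\sqrt{0.175}}8\,\frac{z^{3/2}e^{-1.9z}}{1+2z}\le0.0036\,\gamma .
$$

The function of $z$ has a single maximum, below 0.0685, near $z=0.52$.

For $2\ {\rm TeV}<M_B\le5$ TeV choose $x_1=20$, so that $I/\rho_1\le1/3$ and $IJ\le\gamma/6$. Table 2 lists the resulting bounds.

| $M_B$ | $\theta\le$ | $\theta\gamma\le$ | $I/\rho_1\le$ | $IJ/(q\gamma)\le$ | $\Theta\le$ |
|---|---|---|---|---|---|
| 100–500 GeV | 0.075 | 160 | 2.72 | 0.0036 | 0.91 |
| 0.5–2 TeV | 0.200 | 9.0 | 2.72 | 0.0036 | 0.73 |
| 2–5 TeV | 0.463 | 1.5 | 1/3 | 1/6 | 0.80 |

*Table 2: Bounds on the terms of Eq. (6.7), valid for every mass splitting.*

Equation (6.5) now reads

$$
1\le0.011+0.975\,p_A+0.91\,p_B\le0.986,
$$

which is a contradiction.

**Step 4: $M_B>5$ TeV.** Here $I\alpha_B/U\le1.1\times0.79\,I<0.87I$, and there are three cases.

- If $M_A\le500$ GeV, then $\delta>9$ and $I<10^{-100}$. The right-hand side of Eq. (6.5) is below 0.99.
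- If $500\ {\rm GeV}<M_A\le5$ TeV, it is at most $0.011+0.67+0.145<1$.
- If $M_A>5$ TeV, Eq. (5.6) gives $\alpha_A\le0.44$, and it is at most $0.011+0.726+0.145<1$.

This proves (a).

For (b), redefine $q=M_A/M_B=1+\delta\ge1.2$ and $x=M_B/T$. Conversion needs $s\ge4M_A^2$, so Eq. (6.8) gives $|\mathcal M_c|<3.5$. Detailed balance implies

$$
c=\frac{\langle\sigma v\rangle_{AA^\dagger\to BB}}{2\rho^2}\le\frac{3.5^2\,q\,e^{-2x\delta}}{32\pi M_B^2}.
$$

The last term of Eq. (5.3) is therefore at most

$$
\frac{3.5^2R}{32\pi M_B^2}\,\frac{q\,e^{-40\delta}}{1+40\delta}\le0.41\left(\frac{100\ {\rm GeV}}{M_B}\right)^2 .
$$

Multiply Eq. (5.3) by $\xi_B\le1.1$. For $M_B\le5$ TeV this gives $1\le1.1\times0.43+0.463<1$. For larger $M_B$ it gives $1\le1.1\times(0.021+0.79)<1$. Both are contradictions, which completes the proof.

**Consequences.** The requirement $\mu>7M_A$ fails two independent tests.

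1. It contradicts the unitarity bound (4.1), whatever the cutoff.
2. By Eq. (3.4), the vacuum is long-lived only if $\lambda_A>4.1$. Equation (3.5) then places a Landau pole below $7Q_0$, which is about 1.2 TeV for $Q_0=M_t$.

For the benchmarks of Ref. [6], where $\lambda_A\le0.07$, Eq. (3.3) gives $S_E<10$. For any $\lambda_A$ compatible with a $10^6$ GeV cutoff it gives $S_E<12$. The decay occurs at field values of order $M_A$, so PeV-scale physics cannot prevent it.

Our rate bounds can be checked against a published point. Ref. [10] obtains the observed abundance in the $\mathbb Z_3$ model at mass 132.5 GeV and portal coupling $7.08\times10^{-3}$, on the stability boundary $\mu\simeq3\sqrt\pi\,M_A$. Equation (5.6) gives $\alpha_A\le1.8$ there, while the observed abundance requires $\alpha_A\ge0.99$. The bound errs in the safe direction, by less than a factor of two.

### 6.3 $\mathbb Z_6(23)$ Model at the Higgs Resonance

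The lower limit on the masses in Result 1 cannot be removed.

**Result 2.** *Fix*

$$
M_A=62\ {\rm GeV},\quad\lambda_{HA}=9\times10^{-4},\quad\lambda_{HB}=\lambda_A=\lambda_B=10^{-3},\quad\mu\le5\ {\rm GeV}.
$$

*For every $M_B\in[200,550]$ GeV there is a $\lambda_{AB}\in(0,0.23)$ for which $\Omega_{\rm DM}h^2=0.12$ and LZ is satisfied. The electroweak vacuum is the global minimum at tree level. At one loop, up to the Planck scale, the couplings remain perturbative and unitary, all dark-sector quartics remain positive, and $\lambda_H\ge\lambda_H^{\rm SM}$.*

**Relic density.** At $\lambda_{AB}=0$, Eq. (5.3) gives $\xi_B>10$. The final yields depend continuously on $\lambda_{AB}$, so it suffices to show that $\xi_A+\xi_B<1$ at $\lambda_{AB}=0.23$.

We use an elementary fact: if $\dot D\le-rD^2$ whenever $D>0$, then $D\le1/\int r\,|dT|$.

The total yield $Y_A+Y_B$ never increases, so $Y_A\le0.01$, which bounds its initial value. Put $T_1=(M_B-M_A)/30$ and $T_2=2$ GeV. Taking $D=Y_B-0.01\rho(T_1)$ gives, for all $T\le T_2$,

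$$
Y_B\le b\equiv0.01\rho(T_1)+\Big(\int_{T_2}^{T_1}\kappa c\,dT\Big)^{-1}.
$$

Next take $D=Y_A+Y_B-b-\bar Y_A(T_2)$. For $T\le T_2$ it obeys $\dot D\le-\kappa a_AD^2$ whenever it is positive. Hence

$$
\xi_A+\xi_B\le\frac{M_A\bar Y_A(T_2)}{m_0}+\frac{M_A}{m_0\int_0^{T_2}\kappa a_A\,dT}+\frac{M_Bb}{m_0}.\tag{6.9}
$$

The first term is below 0.004.

For the second term, the Higgs pole in the narrow-width approximation gives

$$
a_A=\frac{\pi^2M_h^2\,\Gamma_{h\to AA^\dagger}K_1(M_h/T)}{M_A^4\,T\,K_2^2(M_A/T)},\qquad
\Gamma_{h\to AA^\dagger}=\frac{\lambda_{HA}^2v^2}{16\pi M_h}\sqrt{1-\frac{4M_A^2}{M_h^2}} .
$$

The width is $1.1\times10^{-6}$ GeV, an invisible branching ratio of $3\times10^{-4}$. In GeV units, for $T\le2$,

$$
a_A\ge4.4\times10^{-8}\,T^{-3/2}e^{-1.25/T},\qquad\int_{0.5}^2T^{-3/2}e^{-1.25/T}dT>0.37 .
$$

The second term is therefore below 0.34.

For the third term, the final-state velocity in $S_BS_B\to S_AS_A^\dagger$ exceeds 0.95. Also $\langle M_B/E\rangle=K_1/K_2>0.95$ for $T\le T_1$. Thus $c\ge0.85\,\lambda_{AB}^2/8\pi M_B^2$. Together with $\rho(T_1)\le\frac12(M_B/M_A)^{3/2}e^{-30}$, this gives, in GeV units,

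$$
\frac{M_Bb}{m_0}\le0.016+1.49\times10^{-6}\,\frac{M_B^3}{M_B-122}<0.60 .
$$

The right-hand side of Eq. (6.9) is below 0.95, as required.

**Direct detection.** We have $\sigma_A<1.9\times10^{-48}\,{\rm cm}^2$ and $\sigma_B<3\times10^{-49}\,{\rm cm}^2$. Both lie below the minimum of the LZ curve, so Eq. (5.4) holds for any sharing of the abundance.

**Vacuum and running.** Dropping non-negative terms from Eq. (2.1),

$$
V-V_{\rm SM}\ge\left(M_A^2-\tfrac12\lambda_{HA}v^2\right)|S_A|^2-\tfrac23\mu|S_A|^3+\lambda_A|S_A|^4 .
$$

This is non-negative because $\mu^2\le9\lambda_A(M_A^2-\frac12\lambda_{HA}v^2)\simeq34\ {\rm GeV}^2$. The statements about the running are proved in Appendix A.

These solutions are therefore absolutely stable at least as far as the SM is. The SM instability scale is about $10^8$ GeV with one-loop running and about $10^{10}$ GeV or above at higher orders [17]. Beyond that scale they share the metastability of the SM, whose vacuum is long-lived [18]. We do not claim absolute stability up to the Planck scale.

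## 7 Conclusions

The $\mathbb Z_6(23)$ model does not single out the PeV scale. For $100\ {\rm GeV}\le M_A\le M_B$, with portal and conversion couplings up to one in magnitude, Planck and LZ require $\mu>7M_A$. Unitarity allows less than $5.5M_A$, and a long-lived vacuum with a $10^6$ GeV cutoff allows less than $3.5M_A$. This excludes the branch behind the effective-theory interpretation of Ref. [6], for all self-couplings and mass splittings. The ordering $M_A\ge1.2M_B$ is excluded as well.

At the Higgs resonance, by contrast, the model has solutions that remain perturbative up to the Planck scale and add no instability to that of the SM. Within the coupling range and mass ordering of Ref. [6], what the model predicts is a dark scalar lighter than 100 GeV.

The exclusion does not cover the nearly degenerate inverted spectrum $M_B<M_A<1.2M_B$. Nor does it cover couplings above one, where subdominant solutions are known for two real singlets [19]. Both results use the freeze-out approximations of Section 5.1. Early kinetic decoupling changes the abundance by at most a few per cent for $\mathbb Z_3$ semi-annihilation [10]. It matters more at the resonance, although a 62 GeV complex singlet remains allowed when it is included [3].

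## Appendix A: One-Loop Renormalization Group Equations

Let a prime denote $d/d\tau$, with $\tau=\ln(Q/M_t)/16\pi^2$. The Planck scale lies at $\tau<0.246$. The $\mathbb Z_6(23)$ equations are [6]

$$
\begin{aligned}
\lambda_H'&=\beta_{\rm SM}+\lambda_{HA}^2+\tfrac12\lambda_{HB}^2, &
\lambda_A'&=20\lambda_A^2+2\lambda_{AB}^2+2\lambda_{HA}^2,\\
\lambda_{HA}'&=\lambda_{HA}(P+8\lambda_A+4\lambda_{HA})+2\lambda_{AB}\lambda_{HB}, &
\lambda_B'&=72\lambda_B^2+\lambda_{AB}^2+\tfrac12\lambda_{HB}^2,\\
\lambda_{HB}'&=\lambda_{HB}(P+24\lambda_B+4\lambda_{HB})+4\lambda_{AB}\lambda_{HA}, &
\lambda_{AB}'&=8\lambda_{AB}(\lambda_A+3\lambda_B+\lambda_{AB})+2\lambda_{HA}\lambda_{HB},
\end{aligned}
$$

with $P=12\lambda_H+6y_t^2-\frac92(\frac15g_1^2+g_2^2)$. The gauge and Yukawa couplings run as in the SM, where $y_t^2\le0.88$ and $|\lambda_H^{\rm SM}|\le0.127$ over this range.

Start from the couplings of Result 2. Each of the five dark-sector quartics has a non-negative derivative on its own zero, so all stay positive. Define

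$$
L=\lambda_{AB}+1.3\lambda_A+4.7\lambda_B,\qquad w=\lambda_{HA}+\lambda_{HB}/\sqrt2,\qquad\Delta=\lambda_H-\lambda_H^{\rm SM}.
$$

Initially $L<0.24$, $w<1.61\times10^{-3}$ and $\Delta=0$.

Consider the maximal interval on which $w<0.03$ and $\lambda_H<0.14$. Comparing coefficients gives

$$
L'\le15.4L^2+4.7w^2,\qquad w'\le(7.2+6.2L)\,w .
$$

Since $4.7\times0.03^2<0.1\times0.24^2$, the first inequality implies

$$
L\le\frac{0.24}{1-15.5\times0.24\,\tau}<2.9 .
$$

The second then gives $w\le1.61\times10^{-3}\,e^{1.78+0.99}<0.026$.

The difference $\Delta$ obeys a linear equation with the non-negative source $\lambda_{HA}^2+\frac12\lambda_{HB}^2\le w^2$. Its coefficient is at most $24(\lambda_H+\lambda_H^{\rm SM})+12y_t^2\le17$. Thus

$$
0\le\Delta\le0.03^2\,\frac{e^{17\tau}-1}{17}<0.004 .
$$

Neither defining bound of the interval is reached, so the interval extends to the Planck scale. All quartics stay below 2.9.

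The coupled-channel unitarity condition of Ref. [6] asks that a symmetric matrix have eigenvalues below $16\pi$ in magnitude. Its diagonal is $(12\lambda_H,8\lambda_A,24\lambda_B)$ and its off-diagonal entries are $\sqrt8\lambda_{HA}$, $2\lambda_{HB}$ and $\sqrt8\lambda_{AB}$. Every absolute row sum is below 19, so the condition holds. The remaining conditions bound individual quartics by $4\pi$ or $8\pi$ and hold as well.

## Appendix B: Cross Sections for the Relic Density

Write $\sigma v=F(s)/4E_1E_2$, where $F=\int d\Phi_2|\mathcal M|^2$. Since $4E_1E_2\ge s$, we have $\langle\sigma v\rangle\le\sup_sF/s$.

For a pair of $t$- and $u$-channel denominators $d_\pm=d\pm e\cos\vartheta$, set $X=1/d_++1/d_-$ and $D=d^2-e^2$. Direct integration gives $\langle d_\pm^{-2}\rangle_\theta=1/D$. Therefore

$$
X\ge2/d,\qquad\langle X^2\rangle_\theta\le4/D .
$$

### B.1 Portal Annihilation

Let $M\ge100$ GeV and $|\lambda|\le1$ be the mass and portal coupling of either species. With $r_i=m_i^2/s$ and $\beta_i=\sqrt{1-4r_i}$, the channels other than $hh$ give

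$$
F=\frac{\lambda^2}{16\pi}\frac{s^2}{(s-M_h^2)^2}\Big[\sum_{V}n_V\beta_V(1-4r_V+12r_V^2)+\sum_f4N_cr_f\beta_f^3\Big],
$$

where $n_W=2$ and $n_Z=1$. The vectors contribute at most 3, the top quark at most 0.56, and the lighter channels less than 0.01. The bracket is thus below 3.6.

For $hh$, $F=\beta_h\langle|\mathcal M|^2\rangle_\theta/16\pi$, with

$$
|\mathcal M|\le|\lambda|\left(\frac{s+2M_h^2}{s-M_h^2}+v^2X\right),\qquad
D=M_h^4+M^2s\beta_h^2\ge2M_h^2M\sqrt s\,\beta_h .
$$

The first term satisfies

$$
\sqrt{\beta_h}\,\frac{s+2M_h^2}{s-M_h^2}=\sqrt{\beta_h}\,\frac{6-2\beta_h^2}{3+\beta_h^2}\le1.22 .
$$

Put $M_+=\max(M,M_h)$, so that $s\ge4M_+^2$ in this channel. Minkowski's inequality gives the first two bounds of Eq. (5.6), with $k=k_1+k_2$ and

$$
k_1=\frac{0.9}{(1-M_h^2/4M^2)^2},\qquad
k_2=\frac{M^2}{4M_+^2}\left(1.22+\frac{v^2}{M_h\sqrt{MM_+}}\right)^2 .\tag{B.1}
$$

Rounded upward, their values are:

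| $M$ (GeV) | 100 | 125.25 | 500 | 2000 | 5000 |
|---|---|---|---|---|---|
| $k_1$ | 2.44 | 1.60 | 0.929 | 0.902 | 0.901 |
| $k_2$ | 4.91 | 6.47 | 1.20 | 0.535 | 0.434 |

For $M\ge M_h$, $k$ is decreasing and $Mk$ is convex. For $M\le M_h$, $k_1/M$ is decreasing, $Mk_1$ is convex, and both $k_2/M$ and $Mk_2$ are increasing. Table 1 therefore follows from these endpoint values.

### B.2 Semi-Annihilation

Let $\Sigma=s-M_A^2-M_h^2$, so that $\Sigma\ge2M_AM_h$ above threshold. The $s$-, $t$- and $u$-channel graphs give

$$
|\mathcal M|=2\mu|\lambda_{HA}|v\,(X-Z),\qquad Z=\frac1{\Sigma+M_h^2},
$$

with

$$
d=\frac\Sigma2,\qquad e^2=\frac14\Big(1-\frac{4M_A^2}s\Big)(\Sigma^2-4M_A^2M_h^2).
$$

It follows that $D\ge M_A^2\Sigma^2/s$ and $X\ge4/\Sigma$. For $M_A\ge100$ GeV we also have $0.6\le Z\Sigma\le1$. Hence

$$
\langle(X-Z)^2\rangle_\theta\le\frac4D-\frac{7Z}\Sigma\le\frac{4s}{M_A^2\Sigma^2}\left(1-\frac{1.05M_A^2}s\right).
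$$

Including the phase-space factor $\sqrt{\Sigma^2-4M_A^2M_h^2}/8\pi s$,

$$
\frac Fs\le\frac{2\mu^2\lambda_{HA}^2v^2}{\pi M_A^2}\cdot\frac{\sqrt{\Sigma^2-4M_A^2M_h^2}}{\Sigma^2}\cdot\frac{1-1.05M_A^2/s}s .
$$

The last factor is at most $0.74/4M_A^2$ for $s\ge4M_A^2$. The middle factor is at most $1/4M_AM_h$, and also at most $1/(3M_A^2-M_h^2)$. Dividing by four gives the bound on $a_S$ in Eq. (5.6), with

$$
\eta=\min\left\{1,\frac{4M_AM_h}{3M_A^2-M_h^2}\right\}.
$$

### B.3 Conversion

For $S_BS_B\to S_AS_A^\dagger$ with $M_B\ge M_A$, one has $F=\beta_A|\mathcal M_c|^2/8\pi$, where $\beta_A=\sqrt{1-4M_A^2/s}$ is concave in $s$. The thermal mean of $s$ is $\langle s\rangle=2M_B^2+2\langle E\rangle^2$, and $\langle E\rangle\le M_B+3T$. Jensen's inequality gives

$$
\langle\beta_A\rangle^2\le1-\frac{4M_A^2}{\langle s\rangle}\le\ln\frac{\langle s\rangle}{4M_A^2}\le2\delta+\frac3x .
$$

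Consequently,

$$
c\le\frac{\sup|\mathcal M_c|^2}{32\pi M_B^2}\,\min\left\{1,\sqrt{2\delta+3/x}\right\}.\tag{B.2}
$$

## References

[1] Planck Collaboration, Astron. Astrophys. 641 (2020) A6.

[2] LZ Collaboration, arXiv:2410.17036.

[3] M. Escudero Abenza and T. Hambye, arXiv:2505.02408.

[4] C. E. Yaguna and Ó. Zapata, JHEP 10 (2021) 185, arXiv:2106.11889.

[5] F. D'Eramo and J. Thaler, JHEP 06 (2010) 109.

[6] J. P. Carvalho-Corrêa, I. M. Pereira, B. L. Sánchez-Vega and A. C. D. Viglioni, *Theoretical and Experimental Constraints on $\mathbb Z_{2n}$ Multi-Component Dark Matter Models*, arXiv:2502.19489 (revised version).

[7] G. Bélanger, K. Kannike, A. Pukhov and M. Raidal, JCAP 01 (2013) 022, arXiv:1211.1014.

[8] P. Athron et al., arXiv:1806.11281.

[9] M. D. Goodsell and F. Staub, Eur. Phys. J. C 78 (2018) 649.

[10] A. Hektor, A. Hryczuk and K. Kannike, JHEP 03 (2019) 204, arXiv:1901.08074.

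[11] G. Bélanger and J.-C. Park, JCAP 03 (2012) 038.

[12] B. Díaz Sáez, K. Möhling and D. Stöckinger, arXiv:2103.17064.

[13] S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. 58 (1978) 211; for several fields, H. Brezis and E. H. Lieb, Commun. Math. Phys. 96 (1984) 97.

[14] P. Gondolo and G. Gelmini, Nucl. Phys. B 360 (1991) 145.

[15] E. Kamke, Acta Math. 58 (1932) 57.

[16] K. Saikawa and S. Shirai, JCAP 05 (2018) 035.

[17] D. Buttazzo et al., JHEP 12 (2013) 089.

[18] A. Andreassen, W. Frost and M. D. Schwartz, Phys. Rev. D 97 (2018) 056006.

[19] M. Gonçalves, M. Mühlleitner, R. Santos and T. Trindade, arXiv:2505.07753.
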